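\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Homogeneous functionals of arbitrary Gaussian fields]{Uniform tail approximation of homogeneous functionals of arbitrary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
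\maketitle

{\bf Abstract:} Let $X$ be a centered Gaussian field with continuous paths on a compact set. Let $\Gamma$ be a positively homogeneous Lipschitz functional whose maximum on the Cameron--Martin unit ball is $1$. We prove that $\pk{\Gamma(X)>u}\sim\Psi(u)\,\E e^{u\Gamma(X)-u^2/2}$, where $\Psi$ is the standard normal tail. This extends a theorem of D\c{e}bicki, Hashorva and Liu from shrinking windows to all continuous Gaussian fields. No convexity or monotonicity of $\Gamma$ is needed, and the relative error is bounded in terms of the small ball function of $X$ and the Lipschitz constant alone. For threshold-dependent fields we obtain a necessary and sufficient condition for the approximation to be uniform. The error bound has the optimal order for the standard classes of fields; for fractional Brownian motion with Hurst index $\alpha/2$ it is $u^{-2\alpha/(2+\alpha)}$. The formula can fail for merely continuous $\Gamma$, and we find the critical H\"older exponent.

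\smallskip
{\bf Key Words:} Gaussian random fields; homogeneous functionals; Pickands lemma; Piterbarg constants; small ball probabilities; functional Santal\'o inequality.

\smallskip
{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60F10.

\section{Introduction}

Exact asymptotics for Gaussian extremes usually start from a local statement. Suppose that $X$ is a centered continuous stationary Gaussian process of unit variance, with correlation $1-|t|^\alpha(1+o(1))$ near $0$. Write $\Psi$ for the standard normal tail and $B_\alpha$ for fractional Brownian motion with Hurst index $\alpha/2$. Then, for each $T>0$,
\[
\pk{\sup_{t\in[0,Tu^{-2/\alpha}]}X(t)>u}\sim\Psi(u)\,\E\sup_{t\in[0,T]}e^{\sqrt2B_\alpha(t)-t^\alpha},\qquad u\to\infty .
\]
This lemma goes back to Pickands \cite{Pic} and Piterbarg \cite{Pit}. A uniform version for threshold-dependent processes is due to Dieker \cite{Die}.

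D\c{e}bicki, Hashorva and Liu \cite[Theorem 2.1]{DHL} replaced the supremum by a continuous functional $\Gamma$ on $C(E)$, where $E\subset\R^d$ is compact and contains $0$, subject to

\smallskip
{\bf F1:} $\Gamma(f)\le c\sup_Ef$ for some constant $c>0$;

{\bf F2:} $\Gamma(af+b)=a\Gamma(f)+b$ for $a>0$, $b\in\R$.
\smallskip

\noindent For centered Gaussian fields $\xi_{u,\tau}$ and thresholds $g_{u,\tau}\to\infty$ they proved that
\begin{equation}\label{DHL}
\lim_{u\to\infty}\sup_{\tau\in K_u}\left|\frac{\pk{\Gamma(\xi_{u,\tau})>g_{u,\tau}}}{\Psi(g_{u,\tau})}-\cH^\Gamma_{\eta,h}(E)\right|=0,
\qquad \cH^\Gamma_{\eta,h}(E)=\E e^{\Gamma(\sqrt2\eta-\Var\eta-h)} .
\end{equation}
Their conditions {\bf C0--C3} require that the increments of $g_{u,\tau}\xi_{u,\tau}/\sqrt2$ converge to those of a field $\eta$ and satisfy a H\"older bound, and that the rescaled variance converges, which produces $h$. Thus \eqref{DHL} describes a single shrinking window. It comes with no rate of convergence.

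Later work treats vector-valued processes \cite{DHW,EA}, sojourn times \cite{DHLM} and broad classes of sojourn-type and Parisian functionals \cite{INS}. It again relies on a local limit field, and it passes to larger domains by summing over windows. In a different direction, Lifshits \cite{Lif} expressed the exact tail asymptotics of the supremum of one fixed Gaussian process through its Laplace transform. For the infimum see \cite{WCS,HN,DHN}; a link with small ball probabilities appears in \cite{WCS}. The supremum is convex and the infimum is concave, so Ehrhard's inequality controls their distribution functions. This tool is unavailable for functionals such as $\sup\inf$, which motivated \cite{DHL}.

We show that no local structure is needed. For every continuous centered Gaussian field and every normalised homogeneous Lipschitz functional,
\begin{equation}\label{intro}
\pk{\Gamma(X)>u}=\Psi(u)\,\E e^{u\Gamma(X)-u^2/2}\,\Bigl(1+O\bigl(\delta(u)^2+\delta(u^2)\bigr)\Bigr).
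\end{equation}
Here $\delta(u)\to0$ is determined by the small ball function of $X$ and the Lipschitz constant, and the implied constant is absolute. Under {\bf F2}, the expectation in \eqref{intro} is exactly the constant in \eqref{DHL}, evaluated before any limit is taken. For the supremum of a fixed field, the equivalence in \eqref{intro} is Lifshits' result. We also characterise the families of fields for which the approximation is uniform, bound the error from below, and determine how far the Lipschitz condition can be relaxed.

The proof replaces dilation, which is singular for an infinite-dimensional Gaussian measure, by a map that stretches only the distance from a small ball. The Cameron--Martin distance from a small ball was studied by Talagrand \cite{Tal}. We control the Jacobian by the functional Santal\'o inequality \cite{Ball,Leh09}, extending an estimate that follows from Lehec's symmetric property $(\tau)$ \cite{Leh08}.

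Section 2 states the main results and Section 3 gives applications, including a derivation of \eqref{DHL}. The proofs are in Section 4, except for an approximation argument placed in the Appendix.

\section{Main Result}

Let $E$ be a compact metric space and let $\|\cdot\|$ be the supremum norm on $C(E)$. Let $X$ be a centered Gaussian field on $E$ with continuous paths and Cameron--Martin space $(\HH,|\cdot|_\HH)$. We consider functionals $\Gamma:C(E)\to\R$ satisfying

\smallskip
{\bf H:} $\Gamma(af)=a\Gamma(f)$ for $a>0$;

{\bf L:} $|\Gamma(f)-\Gamma(g)|\le L\|f-g\|$.
\smallskip

\noindent Every monotone functional with {\bf F2} satisfies these with $L=1$. Examples are $\sup$, $\inf$, $\sup\inf$, $\inf\sup$ and quantiles of the path. The combinations $a\sup+(1-a)\inf$, $a\in\R$, also satisfy {\bf H} and {\bf L}. Vector-valued fields are included by taking $E\times\{1,\dots,d\}$ as the index set. Define
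\[
\sigma_\Gamma=\sup_{|f|_\HH\le1}\Gamma(f),\qquad
\cH_X^\Gamma(u)=\E e^{u\Gamma(X)-u^2/2},\qquad
\cR_X^\Gamma(u)=\frac{\pk{\Gamma(X)>u}}{\Psi(u)\,\cH^\Gamma_X(u)} .
\]
If $\sigma_\Gamma=0$, then $\Gamma(X)\le0$ almost surely. Otherwise we can normalise $\Gamma$ so that $\sigma_\Gamma=1$. The field enters our bounds only through
\[
\phi(\ve)=-\log\pk{\|X\|\le\ve},\qquad
\delta_L(u)=\inf_{\ve>0}\Bigl\{L\ve+\frac{1+\phi(\ve)}{u}\Bigr\}.
\]
The function $\delta_L$ is non-increasing, while $u\delta_L(u)$ is non-decreasing and at least $1$. Since $\phi(\ve)$ is finite for every $\ve>0$, we always have $\delta_L(u)\to0$ as $u\to\infty$.

\begin{theo}\label{main}
There are absolute constants $c,C>0$ with the following property. If $\Gamma$ satisfies {\bf H} and {\bf L}, and $\delta_L(u)+u|\sigma_\Gamma-1|\le c$, then
\[
\bigl|\cR^\Gamma_X(u)-1\bigr|\le C\Bigl(\delta_L(u)^2+\delta_L(u^2)+u^2(\sigma_\Gamma-1)^2\Bigr).
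\]
In particular, for every $X$ and every $\Gamma$ satisfying {\bf H} and {\bf L} with $\sigma=\sigma_\Gamma>0$,
\begin{equation}\label{fixed}
\pk{\Gamma(X)>u}\sim\Psi(u/\sigma)\,\E\exp\Bigl(\frac{u\Gamma(X)}{\sigma^2}-\frac{u^2}{2\sigma^2}\Bigr),\qquad u\to\infty .
\end{equation}
\end{theo}

\begin{remark}\rm
Suppose that {\bf F2} holds and $\Var X(0)=1$ at a point $0\in E$. Put $\eta=u(X-X(0))/\sqrt2$ and $h=u^2(1-\Var X)/2$. Tilting by $e^{uX(0)-u^2/2}$ adds $u\Cov(X(\cdot),X(0))$ to $X$, and $u^2(1-\Cov(X(\cdot),X(0)))=\Var\eta+h$. Hence
\begin{equation}\label{const}
\cH^\Gamma_X(u)=\cH^\Gamma_{\eta,h}(E).
\end{equation}
\end{remark}

We now turn to optimality. Let $\cG_L(X)$ be the class of functionals satisfying {\bf H}, {\bf L} and $\sigma_\Gamma=1$, and set
\[
\cE_L(X,u)=\sup_{\Gamma\in\cG_L(X)}\bigl|\cR^\Gamma_X(u)-1\bigr| .
\]

\begin{theo}\label{sharp}
Fix $L\ge3$.

i) Let $\xi_{u,\tau}$, $\tau\in K_u$, be centered continuous Gaussian fields with maximal variance $1$, on compact sets that may depend on $(u,\tau)$. Let $\phi_{u,\tau}$ be their small ball functions, and suppose that $\inf_{\tau\in K_u}g_{u,\tau}\to\infty$. Then $\sup_{\tau\in K_u}\cE_L(\xi_{u,\tau},g_{u,\tau})\to0$ if and only if
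\begin{equation}\label{iff}
\lim_{u\to\infty}\sup_{\tau\in K_u}\frac{\phi_{u,\tau}(\ve)}{g_{u,\tau}}=0\qquad\text{for every }\ve>0 .
\end{equation}

ii) If $X$ has maximal variance $1$ and $\dim\HH=\infty$, then for all large $u$
\[
c\bigl(\delta_1(u)^2+\delta_1(u^8)\bigr)\le\cE_L(X,u)\le CL^2\bigl(\delta_1(u)^2+\delta_1(u^2)\bigr),
\]
with absolute constants $c,C>0$.
\end{theo}

\begin{remark}\rm
The two bounds in ii) have the same order in the following cases.

a) If $\phi(\ve)\asymp\ve^{-a}\log^b(1/\ve)$, with $a>0,b\ge0$ or with $a=0,b>1$, then $\cE_L(X,u)\asymp(u^{-1}\log^bu)^{2/(1+a)}$. For $B_\alpha$ on $[0,1]$, $0<\alpha<2$, we have $a=2/\alpha$ and $b=0$ (see \cite{LS}), so the exact order is $u^{-2\alpha/(2+\alpha)}$.

b) If $\log\phi(\ve)\asymp\ve^{-a}$, then $\cE_L(X,u)\asymp(\log u)^{-1/a}$. An example is a sequence of independent variables with standard deviations proportional to $(\log(j+1))^{-1/2-1/a}$. Hence the term $\delta_L(u^2)$ cannot be dropped from Theorem \ref{main}.

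For other small ball functions the two bounds may differ, and we do not determine the exact order there.
\end{remark}

On a single window, continuity of $\Gamma$ is enough (Corollary \ref{local} below). On a fixed domain it is not, and the smoothness required of $\Gamma$ depends on the roughness of $X$.

\begin{theo}\label{holder}
Let $a>0$.

i) Suppose that $\phi(\ve)=O(\ve^{-a})$ as $\ve\downarrow0$. Let $\Gamma$ satisfy {\bf H} and $\sigma_\Gamma=1$, and let it be H\"older continuous of order $\beta\in(\frac a{a+1},1]$ on the unit ball of $C(E)$. Then
\[
\cR^\Gamma_X(u)=1+O(u^{-\kappa}),\qquad \kappa=\frac{\beta(a+1)-a}{a+\beta}>0 .
\]

ii) Suppose that $X$ has maximal variance $1$ and $\liminf_{\ve\downarrow0}\ve^a\phi(\ve)>0$. Then some $\Gamma$ satisfying {\bf H} and $\sigma_\Gamma=1$ is H\"older continuous of order $\frac a{a+1}$ on the unit ball and has $\liminf_{u\to\infty}\cR^\Gamma_X(u)<1$.
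\end{theo}

For Brownian motion the critical exponent is therefore $2/3$.

\begin{remark}\rm
Imposing {\bf F1--F2} does not remove these obstructions. The functionals constructed for Theorems \ref{sharp} and \ref{holder} ii) satisfy $\Gamma(f)\le\max(f(t_0),0)$ for some $t_0$. Suppose that $X$ vanishes at a point $t_*$, which can always be adjoined to $E$. Then $\Gamma^*(f)=f(t_*)+\Gamma(f-f(t_*))$ satisfies {\bf F1--F2}, and $\Gamma^*(X)=\Gamma(X)$. The H\"older order is unchanged, and the Lipschitz constant $3$ becomes at most $7$.
\end{remark}

\section{Applications}

\subsection{Shrinking windows}
Let $\xi_{u,\tau}$, $\tau\in K_u$, be centered continuous Gaussian fields on $E$ with $\Var\xi_{u,\tau}(0)=1$, and let $\inf_{\tau\in K_u}g_{u,\tau}\to\infty$. Put
\[
\eta_{u,\tau}=g_{u,\tau}\bigl(\xi_{u,\tau}-\xi_{u,\tau}(0)\bigr)/\sqrt2,\qquad h_{u,\tau}=g_{u,\tau}^2\bigl(1-\Var\xi_{u,\tau}\bigr)/2 .
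\]

\begin{cor}\label{local}
Suppose that, along every sequence $u_n\to\infty$, $\tau_n\in K_{u_n}$, the fields $\eta_{u_n,\tau_n}$ converge weakly in $C(E)$ to $\eta$ and the functions $h_{u_n,\tau_n}$ converge uniformly to $h$. Then \eqref{DHL} holds for every continuous $\Gamma$ satisfying {\bf F2}.
\end{cor}

This contains \cite[Theorem 2.1]{DHL}. Indeed, omitting indices, the field there is $\xi=Z/(1+\tilde h)$, where $Z$ has unit variance, $\tilde h(0)=0$ and $g^2\tilde h\to h$ uniformly. The variograms of $gZ/\sqrt2$ converge to that of $\eta$ and obey a common H\"older bound. By Dudley's entropy bound, $g(Z-Z(0))/\sqrt2$ converges weakly to $\eta$, and our hypotheses follow since $\|\tilde h\|=O(g^{-2})$. Neither {\bf F1} nor the second half of {\bf C3} is used. A vector-valued Pickands lemma under a weak convergence hypothesis is given in \cite[Lemma 3.4]{EA}.

\subsection{Large domains}

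\begin{cor}\label{large}
Let $X$ be a centered continuous Gaussian field on $[0,T]^d$, $T\ge1$, with variance at most $1$ and $\E(X(t)-X(s))^2\le A|t-s|^\alpha$. There are $c,C>0$, depending only on $A,\alpha,d,L$, such that
\[
\cE_L(X,u)\le C\,(T^d/u)^{2\alpha/(\alpha+2d)}\qquad\text{whenever }T^d\le cu .
\]
\end{cor}

Thus the window of side $O(u^{-2/\alpha})$ can be replaced by a cube of volume $o(u)$, with no double sum. For the Ornstein--Uhlenbeck process the Markov property gives $\phi(1)\ge cT$, so $T=o(u)$ is also necessary, by Theorem \ref{sharp} i).

As an example, take $d=1$, unit variance and the Parisian functional $\Gamma(f)=\sup_{t\in[0,T-S]}\inf_{s\in[0,S]}f(t+s)$. Then $1-AS^\alpha/2\le\sigma_\Gamma\le1$, so $\cR^\Gamma_X(u)\to1$ whenever $T=o(u)$ and $S=o(u^{-1/\alpha})$. Longer windows $S$ are covered after division by $\sigma_\Gamma$, provided it stays away from $0$.

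\subsection{Overshoots and independent sums}

\begin{cor}\label{sums}
i) For $\Gamma\in\cG_L(X)$, $\delta_L(u)\le c$ and $x\ge0$,
\[
\pk{\Gamma(X)>u+x/u\mid\Gamma(X)>u}=\exp\Bigl(-x-\frac{x^2}{2u^2}+O\bigl(x\,\delta_L(u)/u\bigr)\Bigr),
\]
with absolute constants.

ii) Let $X_1,X_2$ be independent centered continuous Gaussian fields. Let $\Gamma_1,\Gamma_2$ satisfy {\bf H} and {\bf L}, with $\sigma_i=\sigma_{\Gamma_i}>0$ and $\sigma_1^2+\sigma_2^2=1$. Then
\[
\frac{\pk{\Gamma_1(X_1)+\Gamma_2(X_2)>u}}{\Psi(u)}\sim\prod_{i=1}^2\frac{\pk{\Gamma_i(X_i)>\sigma_i^2u}}{\Psi(\sigma_iu)},\qquad u\to\infty .
\]
\end{cor}

For the overshoot of the infimum see \cite{HN}.

\section{Proofs}

Below, $N$ is a standard normal variable, and $c,C$ are positive constants that may change from line to line. They are absolute unless stated otherwise. We use Anderson's inequality, Fernique's theorem and Gaussian concentration (see \cite{Bog}), together with
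\begin{align}
\pk{X\in f+A}&\ge e^{-|f|_\HH^2/2}\,\pk{X\in A}&&(f\in\HH,\ A=-A),\label{shift}\\
\Psi(u+x)&\le\Psi(u)\,e^{-ux-x^2/2}&&(x\ge0).\label{mills}
\end{align}
We also use the functional Santal\'o inequality \cite{Ball}, in the form of \cite[Theorem 2]{Leh09}. Let $f_1,f_2\ge0$ be Borel functions on $\R^n$ such that $f_2$ has its barycenter at $0$ and $f_1(z)f_2(z')\le e^{-\langle z,z'\rangle}$ for all $z,z'$. Then
\begin{equation}\label{santalo}
\int f_1\int f_2\le(2\pi)^n .
\end{equation}

For a continuous homogeneous $\Gamma$ with $\sigma_\Gamma=1$, write
\[
p(v)=\pk{\Gamma(X)>v},\qquad\ell(v)=\log p(v)+v^2/2,\qquad G_u(x)=e^{\ell(u+x)-\ell(u)} .
\]
We have $\E e^{u\Gamma(X)}=u\int_\R e^{uv}p(v)\,dv$ and $\sqrt{2\pi}\,ue^{u^2/2}\Psi(u)=1+O(u^{-2})$. Therefore
\begin{equation}\label{conv}
1/\cR^\Gamma_X(u)=\bigl(1+O(u^{-2})\bigr)\,\E G_u(N),\qquad u\ge1 .
\end{equation}
Moreover, if $-\ell(u)\le A$ and $\sup_{[0,u]}\ell\le A$, then, using $p\le1$ on the negative half-line,
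\begin{equation}\label{left}
\E\{G_u(N);\,N<-u/2\}\le2e^{2A-u^2/8},\qquad u\ge1 .
\end{equation}
The task is thus to show that $\ell$ is nearly affine, with small slope, around $u$.

\begin{prop}\label{key}
There are $c,C>0$ such that the following hold whenever $\Gamma\in\cG_L(X)$, $u\ge1$ and $\delta(u)\le cu$, where $\delta=\delta_L$.

(a) $-\ell(u)\le Cu\delta(u)$, and $\ell(v)\le Cu\delta(u)$ for $0\le v\le u$.

(b) $|\ell(v)-\ell(v')|\le C\delta(u)|v-v'|$ for $v,v'\ge u/2$.

(c) $\ell(u+x)+\ell(u-x)-2\ell(u)\ge-Cx\,\delta(u^2/x)$ for $0<x\le u/4$.

(d) If $\delta(u)\le c$, then $|\cR^\Gamma_X(u)-1|\le C(\delta(u)^2+\delta(u^2))$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{key}.}
By the Appendix it suffices to treat the following case. Let $\gamma$ be the standard Gaussian measure on $\R^n$, let $|\cdot|$ be the Euclidean norm, and let $\|\cdot\|$ be a norm whose unit ball $B$ is a polytope. The functional is a positively homogeneous $F:\R^n\to\R$ with
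\[
|F(z)-F(z')|\le\|z-z'\|,\qquad\max_{|z|\le1}F(z)=1 .
\]
Now $p(v)=\gamma(F>v)$, $\phi(\ve)=-\log\gamma(\ve B)$ and $L=1$. Polar coordinates show that $p$ is continuously differentiable on $(0,\infty)$.

\smallskip
\noindent{\it\underline{A substitute for dilation}.}
Fix $0<\ve\le u/8$ and put $m=1+u\ve+\phi(\ve)$. For $z\in\R^n$, let $y=y(z)$ be the point of the polytope $P=4\ve B$ that is nearest to $z$ in the Euclidean norm. Put
\[
w=z-y,\qquad b=\langle y,w\rangle=\max_{y'\in P}\langle y',w\rangle\ge0 .
\]
Let $k=k(z)$ be the codimension of the face of $P$ whose relative interior contains $y$; thus $k=0$ in the interior of $P$. For $s>0$ define
\[
T_sz=y+sw .
\]
The space $\R^n$ is partitioned into the sets (relative interior of a face) $+$ (its normal cone). The normal cone has dimension $k$ and is orthogonal to the face. Hence $T_s$ maps each of these sets onto itself, and it is affine there with determinant $s^k$. It preserves $y$ and multiplies $w$ and $b$ by $s$. Since $|z|^2=|y|^2+2b+|w|^2$, every Borel set $A$ satisfies
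\[
\gamma(T_sA)=\int_AJ_s\,d\gamma,\qquad J_s=s^k\exp\bigl(-(s-1)b-(s^2-1)|w|^2/2\bigr).
\]
Next, $T_sz-sz=(1-s)y$, so $|F(T_sz)-sF(z)|\le4\ve|s-1|$. Let $\E_u$ denote expectation under $\gamma(\,\cdot\mid F>u)$. Taking $A=\{F>u\}$, we obtain
\begin{equation}\label{sandwich}
p\bigl(su+4\ve|s-1|\bigr)\le p(u)\,\E_uJ_s\le p\bigl(su-4\ve|s-1|\bigr).
\end{equation}

\noindent{\it\underline{A joint exponential moment}.}
We claim that
\begin{equation}\label{moment}
\int2^ke^{(|w|^2+b)/2}\,d\gamma\le e^{\phi(\ve)} .
\end{equation}
By the change of variables $T_2$, the left side equals
\[
(2\pi)^{-n/2}\int2^ke^{-|y|^2/2-b/2}\,dz=(2\pi)^{-n/2}\int e^{-|y|^2/2-b/4}\,dz .
\]
If $z'\in\ve B$, then $4z'\in P$, and so
\[
\langle z,z'\rangle=\langle y,z'\rangle+\langle w,z'\rangle\le|y|^2/2+|z'|^2/2+b/4 .
\]
Thus \eqref{santalo} applies to $f_1(z)=e^{-|y|^2/2-b/4}$ and $f_2(z')=e^{-|z'|^2/2}\mathbf 1_{\ve B}(z')$, and it gives \eqref{moment}.

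\smallskip
\noindent{\it\underline{Proof of (a)}.}
Let $v\ge0$. On $\{F>v\}$ we have $|w|\ge F(w)\ge F(z)-\|y\|>v-4\ve$, and hence
\begin{equation}\label{wlarge}
|w|^2\ge v^2-8v\ve .
\end{equation}
(If $v<4\ve$, this is trivial.) Markov's inequality and \eqref{moment} give $\ell(v)\le4v\ve+\phi(\ve)$.

Now take a Euclidean unit vector $e$ with $F(e)=1$. The interior of $(u+\ve)e+\ve B$ lies in $\{F>u\}$, so \eqref{shift} gives
\begin{equation}\label{plow}
\ell(u)\ge-u\ve-\ve^2/2-\phi(\ve).
\end{equation}
Choosing $\ve$ with $m\le2u\delta(u)$ proves (a). This choice is admissible because $\ve\le2\delta(u)\le u/8$.

For later use, put $V=k+b+\bigl||w|^2-u^2\bigr|$. By \eqref{wlarge}, $V\le k+b+|w|^2-u^2+16u\ve$ on $\{F>u\}$. Combining \eqref{moment} and \eqref{plow}, we get for every $0<\ve\le u/8$
\begin{equation}\label{V}
\E_ue^{V/2}\le e^{8u\ve+\phi(\ve)-\ell(u)}\le e^{10m},\qquad\text{hence}\qquad\E_uV\le20m .
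\end{equation}

\noindent{\it\underline{Proof of (b)}.}
Let $\lambda=-p'(u)/p(u)=u-\ell'(u)$. Letting $s\downarrow1$ in \eqref{sandwich} and comparing first-order terms, we find
\[
(u-4\ve)\lambda\le\E_u\bigl(|w|^2+b-k\bigr)\le(u+4\ve)\lambda .
\]
By \eqref{V}, the middle term differs from $u^2$ by at most $20m$. Hence $|\lambda-u|\le48m/u$, and so $|\ell'(u)|\le96\delta(u)$. For small $c$ the same argument applies at every level $v\ge u/2$, because $\delta(v)\le2\delta(u)$. This proves (b). It also shows that $-p'/p\le3u$ on $[u/2,2u]$.

\smallskip
\noindent{\it\underline{Proof of (c)}.}
For $|x|\le u/4$ put $s=1+x/u$ and $M(x)=e^{(s^2-1)u^2/2}\,\E_uJ_s$. From \eqref{sandwich} and the bound on $-p'/p$,
\begin{equation}\label{MG}
|\log M(x)-\log G_u(x)|\le12\ve|x| .
\end{equation}
Since $|\log s-(s-1)|\le(s-1)^2$, we can write
\begin{equation}\label{M}
M(x)=\E_ue^{xD+R(x)},\qquad D=\frac{k-b-|w|^2+u^2}{u},\qquad|R(x)|\le\frac{x^2V}{u^2} .
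\end{equation}
Jensen's inequality and \eqref{V} give $\log M(x)+\log M(-x)\ge-40x^2m/u^2$. For $x>0$, choose $\ve$ with
\[
\ve+x(1+\phi(\ve))/u^2\le2\delta(u^2/x).
\]
Then $\ve\le2\delta(u)\le u/8$ and $xm/u^2\le2\delta(u^2/x)$. Now (c) follows from \eqref{MG}.

\smallskip
\noindent{\it\underline{Proof of (d)}.}
Define $\rho>0$ by $\rho^2=\delta(u)^2+\delta(u^2)$, and note that $u\rho\ge1$. Choose $\ve$ with $\ve+(1+\phi(\ve))/u^2\le2\rho^2$. Then $m\le2u^2\rho^2$. Put $Q=V/(u\rho)^2$. By \eqref{V}, Jensen's inequality and \eqref{M},
\[
\E_ue^{Q/2}\le e^{20},\qquad|R(x)|\le\rho^2x^2Q .
\]

The key point is that (b) now controls $D$. Let $x_0=1/(4\rho)$, which is at most $u/4$. By (b) and \eqref{MG}, $M(\pm x_0)\le C$. The Cauchy--Schwarz inequality gives
\[
\E_ue^{\pm x_0D/2}\le M(\pm x_0)^{1/2}\bigl(\E_ue^{Q/16}\bigr)^{1/2}\le C .
\]
By Cauchy--Schwarz again, $W=|D|/\rho+Q$ satisfies $\E_ue^{W/16}\le C$. For $|x|\le x_1=1/(32\rho)$ we have $|xD+R(x)|\le\rho|x|W$, so
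\[
\bigl|e^{xD+R(x)}-1-xD\bigr|\le\rho^2x^2\bigl(W+W^2e^{W/32}\bigr).
\]
Take expectations and use \eqref{MG} with $\ve\le2\rho^2$. This yields
\[
G_u(x)=1+x\,\E_uD+O\bigl(\rho^2(|x|+x^2)\bigr),\qquad|x|\le x_1 .
\]
The linear term vanishes on integration against the law of $N$, so $\E\{G_u(N);|N|\le x_1\}=1+O(\rho^2)$.

For $x\ge-u/2$, part (b) gives $G_u(x)\le e^{C\rho|x|}$. Hence the event $\{|N|>x_1,\,N\ge-u/2\}$ contributes $O(\rho^2)$ to $\E G_u(N)$. By (a) and \eqref{left}, the event $\{N<-u/2\}$ contributes $O(u^{-2})=O(\rho^2)$. Now \eqref{conv} proves (d). \QED

\noindent{\bf Proof of Theorem \ref{main}.}
Write $\sigma=\sigma_\Gamma$, $\vartheta=u|\sigma-1|$ and $\rho^2=\delta_L(u)^2+\delta_L(u^2)$. Since $u\ge1/c$, we may assume that $\sigma\in[1/2,2]$. Then $\Gamma/\sigma\in\cG_{2L}(X)$; let $\ell$ refer to this functional. Proposition \ref{key} (d) at level $\sigma u$ gives
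\[
\cH^\Gamma_X(u)=e^{(\sigma^2-1)u^2/2}\,\cH_X^{\Gamma/\sigma}(\sigma u)
=\sqrt{2\pi}\,\sigma u\,e^{(\sigma^2-1)u^2/2+\ell(\sigma u)}\bigl(1+O(\rho^2)\bigr).
\]
Also $\pk{\Gamma(X)>u}=e^{\ell(u/\sigma)-u^2/(2\sigma^2)}$. Therefore
\[
\cR^\Gamma_X(u)=\sigma^{-1}\exp\Bigl(\ell(u/\sigma)-\ell(\sigma u)-\frac{u^2}2(\sigma-\sigma^{-1})^2\Bigr)\bigl(1+O(\rho^2)\bigr).
\]
By (b), the exponent is $O(\rho\vartheta+\vartheta^2)$. Moreover $|\sigma-1|=\vartheta/u\le\rho\vartheta$. This proves the bound. Applying it to $\Gamma/\sigma$ at level $u/\sigma$ gives \eqref{fixed}. \QED

\noindent{\bf Proof of Theorem \ref{sharp}.}
Condition \eqref{iff} is equivalent to $\delta_1(g_{u,\tau})\to0$ uniformly in $\tau$, with $\delta_1$ computed for $\xi_{u,\tau}$. Since $\delta_L\le L\delta_1$, Theorem \ref{main} gives the sufficiency in i) and the upper bound in ii).

For the converse statements, take $t_0$ with $\Var X(t_0)=1$ and put
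\[
N=X(t_0),\qquad r=\Cov(X(\cdot),N),\qquad Y=X-Nr .
\]
Then $\|r\|=|r|_\HH=1$ and $Y$ is independent of $N$. Hence
\begin{equation}\label{split}
\pk{\|X\|\le\ve+\ve'}\ge\pk{\|Y\|\le\ve}\pk{|N|\le\ve'} .
\end{equation}
Let $S$ be a seminorm on $C(E)$ with $S(r)=0$ and $S(f)\le2\|f\|$, and let $\theta\in[0,1/2]$. We use the functionals
\[
\Gamma(f)=\max\{(1-\theta)f(t_0),\ f(t_0)-S(f)\} .
\]
They belong to $\cG_3(X)$, because $\Gamma(f)\le\max(f(t_0),0)$ and $\Gamma(r)=1$. Note that $S(X)=S(Y)$ is independent of $N$.

\smallskip
\noindent{\it\underline{First lower bound}.}
Let $u\ge3$ and $\Delta=\min(\delta_1(u),1)$. We show that
\begin{equation}\label{low1}
u\Delta\ge100\log u\quad\Longrightarrow\quad\cE_3(X,u)\ge\Delta^2/200 .
\end{equation}
Take $S(f)=\|f-f(t_0)r\|$ and $\theta=\Delta/(16u)$, and write $\bar\theta=1-\theta$. The definition of $\delta_1$ gives $\phi(\Delta/2)\ge u\Delta/2-1$. By \eqref{split} and $1/\Delta\le u$,
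\[
\pk{\|Y\|\le\Delta/4}\le(6/\Delta)\,e^{1-u\Delta/2}\le e^{-u\Delta/4} .
\]
Hence $\E e^{-u\|Y\|}\le2e^{-u\Delta/4}$. Using \eqref{mills} and $\Gamma(X)\ge\bar\theta N$, we get
\[
\frac{p(u)}{\Psi(u)}\le e^{-u^2(\bar\theta^{-2}-1)/2}+2e^{-u\Delta/4},\qquad
\cH^\Gamma_X(u)\ge e^{-u^2(1-\bar\theta^2)/2}\ge e^{-u\Delta/16} .
\]
Since $\bar\theta^{-1}-\bar\theta\ge2\theta$, it follows that
\[
\cR^\Gamma_X(u)\le e^{-\Delta^2/128}+2u^{-18}\le1-\Delta^2/200 .
\]
This proves \eqref{low1}, and with it the necessity in i).

If $\dim\HH=\infty$, then for each $n$ there are $n$ linearly independent variables $X(t_i)$. Thus $\phi(\ve)\ge n\log(1/\ve)-C_n$, with $C_n$ depending on $X$ and $n$. Consequently $u\delta_1(u)/\log u\to\infty$, and \eqref{low1} applies for all large $u$.

\smallskip
\noindent{\it\underline{Second lower bound}.}
Here $C_X$ denotes constants depending on $X$. Take
\[
S(f)=\inf_{g\in\HH}\bigl\{\|f-f(t_0)r-g\|+u^{-3}|g|_\HH\bigr\},\qquad\mu=\E S(X),\qquad\theta=\mu/u .
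\]
As $Y$ lies almost surely in the closure of $\HH$, we have $\mu\le1$ for large $u$. Also $S(g)\le u^{-3}|g|_\HH$ for $g\in\HH$. Gaussian concentration therefore gives $\pk{\mu-S(X)>x}\le e^{-u^6x^2/2}$ for $x>0$. The event $\Gamma(X)>u$ forces $N>u+\min(S(X),\mu)$. By \eqref{mills},
\[
p(u)\le\Psi(u)e^{-u\mu}\,\E e^{u(\mu-S(X))_+}\le\Psi(u)e^{-u\mu}(1+Cu^{-2}).
\]
On the other hand, tilt by $e^{uN-u^2/2}$ and apply Jensen's inequality given $N$. This gives
\[
\cH^\Gamma_X(u)=e^{-u\mu}\,\E e^{\max\{-\mu N,\ u(\mu-S(X))\}}\ge e^{-u\mu}\bigl(1+\mu/\sqrt{2\pi}\bigr).
\]
Hence $\cE_3(X,u)\ge\mu/4-Cu^{-2}$.

It remains to bound $\mu$ from below. With probability at least $2/3$ we have $S(X)<3\mu$. On this event $Y$ is within uniform distance $3\mu$ of the ball $\{|g|_\HH\le3\mu u^3\}$. The dual Sudakov inequality \cite[Section 3.3]{LT} states that the unit ball of $\HH$ is covered by $2\exp(C(\E\|X\|/\ve)^2)$ uniform balls of radius $\ve$. So the ball $\{|g|_\HH\le3\mu u^3\}$ is covered by $\exp(C_Xu^6)$ uniform balls of radius $\mu$. Anderson's inequality now gives $\pk{\|Y\|\le4\mu}\ge\exp(-C_Xu^6)$.

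By \eqref{split}, $\phi(4\mu+u^{-2})\le C_Xu^6$, and so $\delta_1(u^8)\le4\mu+C_Xu^{-2}$. Therefore
\[
\cE_3(X,u)\ge\delta_1(u^8)/16-C_Xu^{-2} .
\]
Average this with \eqref{low1} and use $u\delta_1(u)\to\infty$ to obtain the lower bound in ii). \QED

\noindent{\bf Proof of Theorem \ref{holder}.}
In this proof constants may depend on $X$, $\Gamma$, $a$ and $\beta$, and $u$ is large.

\smallskip
\noindent{\it\underline{Part i)}.}
Choose $c_0>0$ such that $c_0\|f\|\le|f|_\HH/2$ on $\HH$, and replace $\Gamma$ by $\max(\Gamma,c_0\|\cdot\|)$. By concentration, this changes $p(u)$ by at most $e^{-u^2}$ and $\cH^\Gamma_X(u)$ by at most $e^{-u^2/4}$. Both changes are negligible, since we shall prove that $\ell(u)=o(u)$ and $\cR^\Gamma_X(u)\to1$ for the new functional. So assume that $\Gamma\ge c_0\|\cdot\|$.

Let $K$ be the H\"older constant and let $\theta\in(0,1]$. From $x^\beta\le\theta^\beta+\theta^{\beta-1}x$ and homogeneity,
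\[
|\Gamma(f)-\Gamma(g)|\le K\theta^\beta\|f\|+L\|f-g\|,\qquad L=2K\theta^{\beta-1} .
\]
The functional $f\mapsto\inf_g\{\Gamma(g)+L\|f-g\|\}$ is homogeneous and $L$-Lipschitz, and it lies between $(1-K\theta^\beta/c_0)\Gamma$ and $\Gamma$. For small $\theta$, normalising it gives $\Gamma_\theta\in\cG_{2L}(X)$ with $|\Gamma_\theta-\Gamma|\le C\theta^\beta\Gamma$. Let $p_\theta$ and $\ell_\theta$ refer to $\Gamma_\theta$.

Given $1\le x\le u/4$, set
\[
t=u^2/x,\qquad\ve=t^{-(2-\beta)/(a+\beta)},\qquad\theta=\ve/t .
\]
Then $t\theta^\beta=\theta^{\beta-1}\ve=\ve^{-a}/t=t^{-\kappa}$. Hence $\delta_{2L}(t)\le Ct^{-\kappa}$ and $\delta_{2L}(u)\le(t/u)\delta_{2L}(t)=o(u)$. So Proposition \ref{key} applies to $\Gamma_\theta$. By (b), $\log p_\theta$ is $Cu$-Lipschitz on $[u/2,2u]$. Therefore
\[
|\ell(v)-\ell_\theta(v)|\le Cu^2\theta^\beta=Cxt^{-\kappa},\qquad|v-u|\le u/4 .
\]
Part (a) with $x=u/4$, and part (c), now give
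\begin{equation}\label{semi}
|\ell(u)|\le Cu^{1-\kappa},\qquad\ell(u+x)+\ell(u-x)-2\ell(u)\ge-Cx(x/u^2)^\kappa\quad(1\le x\le u/4).
\end{equation}

Fix a sign and let $A(x)=(\ell(u\pm x)-\ell(u))/x$. The second bound in \eqref{semi}, applied at $u\pm x$, gives
\[
A(x)\le A(2x)+C(x/u^2)^\kappa,\qquad1\le x\le u/8 .
\]
The first bound gives $A(x)\le Cu^{-\kappa}$ for $u/8\le x\le u/2$. Summing a geometric series, we get $A(x)\le Cu^{-\kappa}$ for all $1\le x\le u/2$.

Exchanging the roles of $u$ and $u\pm x$ makes this bound two-sided for $1\le x\le u/4$. Larger increments are covered by the first bound in \eqref{semi}, and increments smaller than $1$ by comparison with the point $u+2$. Altogether,
\[
|\log G_u(x)|\le Cu^{-\kappa}(1+|x|),\qquad x\ge-u/2 .
\]
The claim follows from \eqref{conv} and \eqref{left}.

\smallskip
\noindent{\it\underline{Part ii)}.}
Take $t_0,r,N,Y$ as in the previous proof, and let $S(f)=\|f-f(t_0)r\|$ and $\beta=a/(a+1)$. Define
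\[
\Gamma(f)=f(t_0)-\|f\|^{1-\beta}S(f)^\beta .
\]
Then {\bf H} holds and $\sigma_\Gamma=1$. For $\|g\|\le\|f\|\le1$, the bound $S\le2\|\cdot\|$ gives
\[
\bigl|\|f\|^{1-\beta}S(f)^\beta-\|g\|^{1-\beta}S(g)^\beta\bigr|\le2\|f-g\|^\beta+2(\|f\|-\|g\|).
\]
So $\Gamma$ is H\"older continuous of order $\beta$ on the unit ball.

If $\Gamma(X)>u$, then $\|X\|\ge N>u$, and hence $N>u+u^{1-\beta}\|Y\|^\beta$. By \eqref{mills} and \eqref{split},
\[
p(u)\le\Psi(u+1)+\Psi(u)\pk{\|Y\|\le u^{-1/a}}\le\Psi(u)e^{-2\lambda u}
\]
for some $\lambda>0$. Thus $\ell(v)+\lambda v\to-\infty$. On the other hand, for each $s>1$ a ball around $sr$ lies in $\{\Gamma>1\}$. So \eqref{shift} gives $\ell(v)=o(v^2)$.

For $\theta>0$, the lower semicontinuous function $\ell(v)+\lambda v+\theta v^2$ therefore attains its minimum over $[1,\infty)$ at some point $u_\theta$, and $u_\theta\to\infty$ as $\theta\downarrow0$. At $u=u_\theta$, minimality gives $\log G_u(x)\ge-(\lambda+2\theta u)x-\theta x^2$ for $|x|\le u-1$. Hence, for such $x$,
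\[
G_u(x)+G_u(-x)\ge2\cosh(\lambda x)\,e^{-\theta x^2} .
\]
By Fatou's lemma, $\liminf_{\theta\downarrow0}\E G_{u_\theta}(N)\ge e^{\lambda^2/2}>1$. Now \eqref{conv} completes the proof. \QED

\noindent{\bf Proof of Corollary \ref{local}.}
It suffices to argue along a sequence $(u_n,\tau_n)$; we write $\xi_n,g_n,\eta_n,h_n$. Constants may depend on the sequence and on $\Gamma$. By tightness and Fernique's theorem, $\sup_n\E e^{\lambda\|\eta_n\|}<\infty$ for every $\lambda$. Hence $\Var\eta_n\to\Var\eta$ uniformly.

Suppose first that $\Gamma$ is Lipschitz. Then $\cH^\Gamma_{\eta_n,h_n}(E)\to\cH^\Gamma_{\eta,h}(E)$. Let $r_n=\Cov(\xi_n(\cdot),\xi_n(0))$, so that $\|r_n-1\|\le Cg_n^{-2}$. An element of the Cameron--Martin unit ball of $\xi_n$ has the form $f=xr_n+f_0$ with $|x|\le1$, $f_0(0)=0$ and $|f_0|_\HH^2\le1-x^2$. Then $\|f_0\|\le Cg_n^{-1}\sqrt{1-x^2}$. By {\bf F2},
\[
\Gamma(f)\le x+Cg_n^{-1}\sqrt{1-x^2}+Cg_n^{-2}\le1+Cg_n^{-2},\qquad\Gamma(r_n)\ge1-Cg_n^{-2} .
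\]
Thus $\sigma_\Gamma=1+O(g_n^{-2})$. Moreover, $\xi_n$ converges weakly to the constant field $N$, so its small ball function stays bounded at each fixed $\ve$. Hence $\delta_L(g_n)\to0$, and Theorem \ref{main} with \eqref{const} gives the claim.

Now let $\Gamma$ be only continuous. By homogeneity, $|\Gamma|\le K\|\cdot\|$ for some $K$. For $j>K$ put
\begin{align*}
\Gamma_j^-(f)&=f(0)+\inf_g\{\Gamma(g)+j\|f-f(0)-g\|\},\\
\Gamma_j^+(f)&=f(0)+\sup_g\{\Gamma(g)-j\|f-f(0)-g\|\}.
\end{align*}
These functionals are Lipschitz and satisfy {\bf F2}. They converge pointwise to $\Gamma$, from below and from above respectively, and $|\Gamma_j^\pm(f)-f(0)|\le K\|f-f(0)\|$. Apply the first part to $\Gamma_j^\pm$ and let $j\to\infty$, using dominated convergence. \QED

\noindent{\bf Proof of Corollary \ref{large}.}
Constants here depend on $A,\alpha,d,L$. We use Talagrand's small ball bound (see \cite{LS}). It states that if the covering numbers in the canonical metric are at most $\psi(\ve)$, where $c_1\le\psi(\ve/2)/\psi(\ve)\le c_2$ with $c_1>1$, then
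\[
\pk{\sup_{s,t}|X(t)-X(s)|\le\ve}\ge e^{-K\psi(\ve)},\qquad K=K(c_1,c_2).
\]
Adjoin a point at which $X$ vanishes, and take $\psi(\ve)=CT^d\ve^{-2d/\alpha}$. This gives $\phi(\ve)\le CT^d\ve^{-2d/\alpha}$ for $\ve\le1$. Hence $\delta_L(v)\le C(T^d/v)^{\alpha/(\alpha+2d)}$ for $v\ge T^d$. Apply Theorem \ref{main}, using $T^d/u^2\le(T^d/u)^2$. \QED

\noindent{\bf Proof of Corollary \ref{sums}.}
Part i) restates Proposition \ref{key} (b). For ii), regard $(X_1,X_2)$ as one field on the disjoint union of the index sets. The functional $\Gamma=\Gamma_1+\Gamma_2$ has $\sigma_\Gamma=(\sigma_1^2+\sigma_2^2)^{1/2}=1$, and
\[
\cH^\Gamma_{(X_1,X_2)}(u)=\prod_{i=1}^2\E e^{u\Gamma_i(X_i)-\sigma_i^2u^2/2}.
\]
Apply \eqref{fixed} to $\Gamma$ at level $u$ and to $\Gamma_i$ at level $\sigma_i^2u$. \QED

\section{Appendix}

\noindent{\bf Reduction of Proposition \ref{key} to the polyhedral case.}
Let $(e_i)$ be an orthonormal basis of $\HH$. We may write $X=\sum_iZ_ie_i$, where the $Z_i$ are independent standard normal variables and the series converges uniformly almost surely \cite{Bog}. Let $X_n$ be the $n$th partial sum, with $X_n=X$ eventually if $\dim\HH<\infty$. Let $\sigma_n$ be the maximum of $\Gamma$ on the unit ball of the span of $e_1,\dots,e_n$. By continuity, $\sigma_n\uparrow1$.

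Once $\sigma_n>1/2$, put $F_n(z)=\Gamma(\sum_{i\le n}z_ie_i)/\sigma_n$ and choose a polyhedral norm $\|\cdot\|_n$ on $\R^n$ with
\[
\frac L{\sigma_n}\Bigl\|\sum_{i\le n}z_ie_i\Bigr\|\le\|z\|_n\le2L\Bigl\|\sum_{i\le n}z_ie_i\Bigr\| .
\]
Then $F_n$ and $\|\cdot\|_n$ are of the kind treated in Section 4. By Anderson's inequality,
\[
\gamma(\|z\|_n\le2L\ve)\ge\pk{\|X_n\|\le\ve}\ge\pk{\|X\|\le\ve}.
\]
So the function $\delta$ of this polyhedral problem is at most $2\delta_L$. After decreasing $c$, statements (a)--(d) hold for $F_n$ with $\delta_L$ on their right sides and with constants independent of $n$. Likewise (b) holds on $[u/4,\infty)$.

We have $F_n(Z_1,\dots,Z_n)=\Gamma(X_n)/\sigma_n\to\Gamma(X)$ almost surely. By (b), the tails of these variables are locally equicontinuous on $[u/4,\infty)$. Hence $\Gamma(X)$ has no atoms in $(u/4,\infty)$, and the tails converge pointwise there. For every $v$ we also have $p(v)\le\liminf_n\gamma(F_n>v)$. Finally, Jensen's inequality gives $\E e^{\lambda\|X_n\|}\le\E e^{\lambda\|X\|}<\infty$ for all $\lambda>0$, so the Laplace transforms converge. Thus (a)--(d) pass to the limit. \QED

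\end{document}
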